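\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill$\blacksquare$\end{trivlist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{\bf Compact weakly integrable generalised $G_2$--manifolds}
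\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Witt characterised integrable generalised $G_2$--structures by a Killing equation and a dilatino equation for a pair of spinors. We show that over a closed manifold the dilatino equation is no further condition on the metric and the torsion. We then construct weakly integrable structures of either parity, both on infinitely many homotopy types and on simply connected manifolds. In particular, every $b_2\geq3$ is attained by a closed, simply connected and irreducible 7--manifold whose two connections with closed, non--zero skew--symmetric torsion have holonomy $SU(3)$. The main tool is an existence theorem for a real Monge--Amp\`ere equation on a pair of polyhedra with dual recession cones.
\end{abstract}

\section{Introduction}

A generalised $G_2$--structure on a 7--manifold is given by a stable form $\rho$ of mixed degree. Witt~\cite{W} calls it {\em strongly integrable} if $\rho$ and its companion $\hat\rho$ are closed under a twisted differential $d_H$. It is {\em weakly integrable}, of even or odd type as $\rho$ is even or odd, if $d_H\rho=\lambda\hat\rho$ for a constant $\lambda\neq0$. The main theorem of~\cite{W} translates these conditions into the equations
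\begin{eqnarray}
\nabla^\pm_X\Psi_\pm:=\nabla_X\Psi_\pm\pm\tfrac14(X\llcorner T)\cdot\Psi_\pm&=&0,\label{killing}\\
(d\phi\pm\tfrac12T+\lambda_\pm)\cdot\Psi_\pm&=&0\label{dilatino}
\end{eqnarray}
for a metric $g$, a closed 3--form $T$, a function $\phi$ and two unit spinors, where $|\lambda_\pm|=|\lambda|$. Over a closed manifold, strong integrability forces $T=0$. All new compact geometry therefore lies in the weakly integrable case, for which existence was left open.

Few solutions have been found since. Fino and Tomassini~\cite{FT} gave compact examples which are locally isometric to $S^3\times\R^4$. Even one half of~(\ref{killing}), which defines a {\em strong $G_2T$--structure}, is hard to satisfy with $T\neq0$. The compact examples listed in~\cite{FF1} are $S^3\times S^3\times S^1$ and the products of $S^3$ with a hyperk\"ahler 4--manifold. To these one can add the products of a circle with the Bismut--Hermitian--Einstein threefolds studied in~\cite{ALL},~\cite{ALLR},~\cite{Br} and~\cite{PR}. The first complete examples which are not locally products appeared very recently~\cite{FF2} and are non--compact. To our knowledge, $S^3\times K3$ has been the only closed simply connected example, and the restricted holonomy of $\nabla^+$ lies in $SU(2)$ in all known compact ones.

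We first sharpen Witt's theorem. Theorem~\ref{spectral} says that over a closed manifold, $(g,T)$ comes from an integrable structure as soon as both connections $\nabla^\pm$ have a parallel spinor. The dilaton $\phi$ and the number $\lambda^2$ are then determined by the ground state of a Schr\"odinger operator. This choice of $\phi$ is Perelman's, as adapted to torsion in~\cite{OSW}. The closest earlier result is that of Ivanov and Stanchev~\cite{IS}, by which compact strong $G_2T$--manifolds are gradient generalised Ricci solitons. What we add is that~(\ref{dilatino}) always holds after a change of the parallel spinors.

Our main result is that~(\ref{killing}) and~(\ref{dilatino}) have many compact solutions. We obtain weakly integrable structures
\begin{itemize}
\item of even type on a closed simply connected manifold with any prescribed $b_2\geq3$, such that $g$ is irreducible and both $\nabla^+$ and $\nabla^-$ have holonomy $SU(3)$ (Corollary~\ref{betti});
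\item of both types on $M^6\times S^1$, where $M^6$ is closed and simply connected with any prescribed $b_2\geq0$ (Theorem~\ref{six});
\item of odd type on a closed simply connected manifold (Theorem~\ref{kummer}).
\end{itemize}

The first two families are toric. They are built from the optimal transport map between exponential measures on two unbounded polyhedra, whose potential solves the equation of a toric steady K\"ahler--Ricci soliton. A local correspondence between such solitons and generalised K\"ahler--Ricci solitons is due to Apostolov, Barbaro, Streets and Ustinovskiy~\cite{ABSU}, who used it to construct complete non--compact examples. Our local ansatz is a variant of it, obtained by $T$--duality with additional flat directions. The new point is that the geometry closes up smoothly if the recession cones of the polyhedra are dual. This requires boundary regularity of a mixed kind, which we prove in all dimensions (Theorem~\ref{MA}). It is related to the Guillemin boundary problem on bounded polytopes~\cite{Ru},~\cite{HS}. The last example comes from a Kummer construction.

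We do not know whether the holonomy of $\nabla^\pm$ can be all of $G_2$ when $M$ is closed and $T\neq0$, or whether odd structures exist on infinitely many closed simply connected manifolds.

\section{Integrability over closed manifolds}

All manifolds are connected. Spinors are real, with $X\cdot X=-|X|^2$, and $|T|^2=\sum_{a<b<c}T_{abc}^2$. On vector fields, $\nabla^\pm_XY=\nabla_XY\pm\frac12T(X,Y,\cdot)$. We absorb the $B$--field of a generalised $G_2$--structure into the closed 3--form $T$, so that the structure is described by $(g,\phi,\Psi_+,\Psi_-)$.

\begin{thm}[{\cite[Theorems 4.3 and 4.7]{W}}]\label{witt}
A generalised $G_2$--structure is weakly integrable with Killing number $\lambda$ if and only if~{\rm(\ref{killing})} and~{\rm(\ref{dilatino})} hold, with $\lambda_\pm=\pm\lambda$ for even type and $\lambda_\pm=\lambda$ for odd type. Strong integrability is the case $\lambda=0$. Over a closed manifold, $\lambda=0$ if and only if $T=0$.
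\end{thm}

Vectors act skew--symmetrically on spinors, and 3--forms act symmetrically. Pairing each equation in~(\ref{dilatino}) with the other spinor and adding gives
\begin{equation}\label{orth}
(\lambda_++\lambda_-)\langle\Psi_+,\Psi_-\rangle=0,
\end{equation}
so the spinors of an odd structure are everywhere orthogonal.

\begin{thm}\label{spectral}
Let $(M^7,g)$ be a closed spin manifold, $T$ a closed 3--form and $\mc P_\pm$ the space of $\nabla^\pm$--parallel spinors. Let $\Lambda$ be the lowest eigenvalue of
$$
d^*d+\tfrac14{\rm Scal}-\tfrac18|T|^2
$$
on functions, with eigenfunction $e^{-\phi}$. Then $d\phi\pm\frac12T$ acts on $\mc P_\pm$ as a symmetric endomorphism with square $\Lambda$.

Consequently, $(g,T)$ underlies an integrable generalised $G_2$--structure if and only if $\mc P_+\neq0$ and $\mc P_-\neq0$. These structures are precisely the pairs of unit eigenspinors. They have $\lambda^2=\Lambda$ and, up to a constant, the dilaton $\phi$. They are weakly integrable if and only if $T\neq0$.
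\end{thm}

\begin{prf}
Let $D$ be the Dirac operator and $D_\pm=D\pm\frac14T$. As $dT=0$, Bismut's formula~\cite{Bi},~\cite{AF} reads
\begin{equation}\label{bismut}
D_\pm^2=(\nabla^\pm)^*\nabla^\pm+\tfrac14{\rm Scal}-\tfrac18|T|^2.
\end{equation}
Integrating by parts, we find for every spinor $\Psi$ that
$$
\int_M\big\langle(D_\pm^2-\Lambda)e^{-\phi}\Psi,e^{-\phi}\Psi\big\rangle=\int_Me^{-2\phi}|\nabla^\pm\Psi|^2.
$$
Hence $\ker(D_\pm^2-\Lambda)=e^{-\phi}\mc P_\pm$, and the self--adjoint operator $D_\pm$ preserves this space. For $\Psi\in\mc P_\pm$ we have $D\Psi=\mp\frac34T\cdot\Psi$, so that
\begin{equation}\label{dpm}
D_\pm(e^{-\phi}\Psi)=-e^{-\phi}(d\phi\pm\tfrac12T)\cdot\Psi.
\end{equation}
This proves the first assertion. Any two unit eigenspinors solve~(\ref{dilatino}) with $\lambda_\pm^2=\Lambda$, and Theorem~\ref{witt} applies.

Conversely, take an integrable structure with dilaton $\phi'$. Formula~(\ref{dpm}) holds for any function, so $e^{-\phi'}\Psi_+$ is an eigenspinor of $D_+$ with eigenvalue $\lambda$. By~(\ref{bismut}), $e^{-\phi'}$ is an eigenfunction of the scalar operator with eigenvalue $\lambda^2$. Being positive, it is the ground state.
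\end{prf}

We shall use the following fact repeatedly. It follows from the maximum principle and the vanishing of the index.

\begin{lem}\label{linear}
Let $L$ be a smooth, real, scalar elliptic operator of second order on a closed manifold, with $L1=0$. Then $(u,c)\mapsto Lu-c$ is an isomorphism from $C^{k+2,\alpha}/\R\times\R$ to $C^{k,\alpha}$.
\end{lem}

\section{A Monge--Amp\`ere equation on dual polyhedra}

\subsection{The compactification}\label{compact}

We write $x=(x_0,\ldots,x_{n-1})\in\R^n$ and $\partial_0=\partial/\partial x_0$. Let $P,Q\subset\{1\}\times\R^{n-1}$ be convex polytopes whose cones $C_P$ and $C_Q$ are dual to each other. Fix regular triangulations of $P$ and $Q$ with vertices $p_i$ and $q_j$, and let $N$ be the total number of vertices. Regularity means that for suitable constants, which we also fix,
$$
K=\{x\:|\:\ell_i(x)=p_i\cdot x+c_i\geq0\},\qquad K'=\{y\:|\:m_j(y)=q_j\cdot y+d_j\geq0\}
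$$
are simple polyhedra whose normal fans are the cones over the triangulations. The recession cone of $K$ is $C_Q$ and that of $K'$ is $C_P$.

For each top simplex of $Q$, write $x=\sum\xi_jq_j$ in terms of its vertices and put $s_j=e^{-\xi_j}$. Allowing $s_j=0$ embeds $\R^n$ into a manifold with corners $\mc X$. If the fan is rational, this is the orbit space of its toric variety. We use Guillemin's potential~\cite{Gu},
$$
F_*(x)=\sup_{y\in K'}\big(-x\cdot y-\textstyle\sum m_j(y)\log m_j(y)\big).
$$
In each chart, $F_*-\sum d_j\xi_j$ is a smooth function of $s$, and it is strictly plurisubharmonic as a function of $z\in\C^n$ with $s_j=|z_j|^2$. This comes from Legendre duality on the faces of $K'$ and does not involve rationality.

Since $p_i\cdot q_j\geq0$, each $\ell_i$ extends continuously to a map $\mc X\to(-\infty,\infty]$ which is smooth where it is finite. Let $\Kb\subset\mc X$ be the set where all $\ell_i\geq0$. For $o\in\Kb$ put
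$$
\I=\{i\:|\:\ell_i(o)=0\},\qquad\J=\{j\:|\:s_j(o)=0\}.
$$
Then
\begin{equation}\label{perp}
p_i\cdot q_j=0\quad\mbox{for }i\in\I,\ j\in\J.
\end{equation}
The point $o$ is the limit of a ray $x+t\sum_\J q_j$ which eventually lies in $K$ and in the facets indexed by $\I$. So the $p_i$ with $i\in\I$ span a simplex of the triangulation, and $\Kb$ is the closure of $K$. It is compact because $K$ lies in a translate of $C_Q$.

Regard $\I$ and $\J$ as disjoint subsets of $\{1,\ldots,n\}$. Choose affine coordinates $\xi_a$ with $\xi_i=\ell_i$ for $i\in\I$ and $\partial/\partial\xi_j=q_j$ for $j\in\J$. Then
$$
s_i=\xi_i\quad(i\in\I),\qquad s_a=e^{-\xi_a}\quad(a\notin\I)
$$
is a chart near $o$, and exactly the $s_a$ with $a\in\I\cup\J$ vanish at $o$. Thus $\Kb$ is a manifold with corners, with one facet for each of the $N$ vertices. The open facets are contractible, and constant vector fields on $K$ are smooth on $\Kb$. If $\sigma_a$ are defining functions of the facets, then
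$$
\mc Z=\{(o,\zeta)\in\Kb\times\C^N\:|\:|\zeta_a|^2=\sigma_a(o)\}
$$
is a closed $T^N$--manifold, and its smooth invariant functions are the smooth functions on $\Kb$. Locally we view these as torus invariant functions of $z\in\C^n$, where $s_a=|z_a|^2$.

Take a smooth convex function $h$ on $(0,\infty)$ with $h''(\ell)=1/\ell$ for $\ell\leq1$ and $h(\ell)=0$ for $\ell\geq2$. Put $F_0=F_*+\sum h(\ell_i)$.

\begin{definition}
A function $F$ on the interior of $K$ is {\em admissible} if $F-F_0$ extends smoothly to $\Kb$ and the Hessian $D^2F$ is uniformly equivalent to $D^2F_0$.
\end{definition}

Near $o$ this means that
\begin{equation}\label{local}
F=\sum_\I s_i\log s_i+\sum_\J d_j\xi_j+f(s),\qquad D^2F=\sum_a\alpha_a\frac{ds_a^2}{s_a}+\sum_{a,b}\beta_{ab}ds_ads_b,
\end{equation}
where $f$, $\alpha_a>0$ and $\beta_{ab}$ are smooth, $\alpha_i=1$ for $i\in\I$, and the matrix
$$
A=(\alpha_a\delta_{ab}+\sqrt{s_as_b}\,\beta_{ab})
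$$
is positive definite up to the boundary. Its determinant is smooth in $s$, and its inverse has the form $(\alpha_a^{-1}\delta_{ab}+\sqrt{s_as_b}\,\beta'_{ab})$ with smooth $\beta'$.

The vectors $p_i$ and $q_j$ have 0th coordinate 1. Modulo smooth functions we therefore have $\partial_0F\equiv\sum_\I\log s_i$ and $x_0\equiv-\sum_\J\log s_j$, whereas $\log\det D^2F\equiv\sum_\J\log s_j-\sum_\I\log s_i$. Hence
$$
\mc M(F)=\log\det D^2F+\partial_0F+x_0
$$
is smooth on $\Kb$. Its linearisation is $Lu=\tr\big((D^2F)^{-1}D^2u\big)+\partial_0u$. Using $L\ell_i=1$ we get, on invariant functions of $z$,
$$
L=\sum_{a,b}(\alpha_a^{-1}\delta_{ab}+\beta'_{ab}z_a\bar z_b)\,\partial_{z_a}\partial_{\bar z_b}+\mbox{a smooth vector field}.
$$
Adding Laplacians in the remaining torus directions and patching, we see that $L$ is induced by an invariant elliptic operator on $\mc Z$. In particular, $Lu\leq0$ at a local maximum of a smooth function $u$, even on the boundary of $\Kb$.

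\begin{lem}\label{image}
If $F$ is admissible, then $y=-\nabla F$ is a diffeomorphism between the interiors of $K$ and $K'$.
\end{lem}

\begin{prf}
The map is an injective local diffeomorphism by convexity. Along a ray $x+tq_j$ the function $m_j(y)$ decreases strictly, and by~(\ref{local}) it tends to 0. So the image lies in the interior of $K'$. If $x$ tends to a boundary point of $\Kb$, then some $m_j(y)\to0$ or $y_0\to\infty$. Hence the map is proper.
\end{prf}

\subsection{Existence}

\begin{thm}\label{MA}
There is an admissible $F$, unique up to a constant, for which $\mc M(F)$ is constant.
\end{thm}

The proof uses two known estimates. The first is the Chern--Lu inequality~\cite{Lu}. Let $g$ be K\"ahler and let $\gamma$ be the holomorphic pull--back of a K\"ahler metric with bisectional curvature at most $C\geq0$. Then, where $\gamma\neq0$,
$$
\tr_gi\partial\bar\partial\log\tr_g\gamma\geq\frac{\langle\ric_g,\gamma\rangle_g}{\tr_g\gamma}-C\tr_g\gamma.
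$$
The second concerns the twisted Monge--Amp\`ere operator
$$
\mc T(U)=\log\det(U_{z\bar z})-\log\det(-U_{w\bar w}),\qquad(z,w)\in\C^k\times\C^l.
$$
By Streets and Warren~\cite[Theorem 1.1]{SW}, the Hessian of a smooth solution of $\mc T(U)=const$ has an interior H\"older bound. It depends only on a bound for the real Hessian and on a positive lower bound for $U_{z\bar z}$ and $-U_{w\bar w}$. For $kl=0$ this is the Evans--Krylov theorem. By scaling, an entire solution with such bounds is a quadratic polynomial.

\begin{prf}
Admissible functions form a convex set, so uniqueness follows from the maximum principle. For existence we consider
$$
\mc M(F)=\vartheta:=(1-\tau)\mc M(F_0)+c_\tau,\qquad0\leq\tau\leq1,
$$
with unknowns $F=F_0+u$ and $c_\tau\in\R$. We normalise $u$ to vanish at a fixed interior point, so that $u=0$ is the solution for $\tau=0$. Steps 1--4 bound all derivatives of $u$ on $\mc Z$ independently of $\tau$. Write $g=D^2F$, $g_0=D^2F_0$ and $S=\tr_gg_0$.

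\medskip\noindent{\em Step 1: $u$ and $c_\tau$ are bounded.}
By Lemma~\ref{image}, $y$ pushes the measure $e^{\vartheta-x_0}dx$ on $K$ forward to $e^{-y_0}dy$ on $K'$. Since $P$ and $Q$ are bounded, both measures have finite moments of all orders. Comparing their masses bounds $c_\tau$.

Let $F^*(y)=\sup_x(-x\cdot y-F(x))$, so that $\nabla F^*=-x$. The moments bound $\nabla F$ and $\nabla F^*$ in $L^{n+1}$ on bounded parts of $K$ and $K'$. Morrey's inequality then bounds the oscillation of $F$ and $F^*$ there (compare~\cite{BB}). For a large fixed $R$, the sets $|x|\leq R$ and $|y|\leq R$ each carry more than half of the mass. So they contain a pair of corresponding points, at which $F+F^*=-x\cdot y$. Thus $F$ and $F^*$ are uniformly bounded on bounded sets.

Let $\psi(x)$ be the maximum of $-x\cdot y$ over the vertices $y$ of $K'$. The definition of $F^*$ gives $F\geq\psi-C$. On the other hand, write $x=x'+v$, where $x'$ lies in the convex hull of the vertices of $K$ and $v\in C_Q$. Convexity and the duality of the cones give
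$$
F(x)\leq F(x')-y(x)\cdot v\leq C+\psi(v)\leq C'+\psi(x).
$$
Hence $F-\psi$ is bounded. This applies to $F_0$ too, so $|u|\leq C$.

\medskip\noindent{\em Step 2: $S\leq C$.}
The equation and the inequality of the means yield
\begin{equation}\label{Lu}
Lu=n-S+\partial_0u,\qquad\partial_0u=\log\frac{\det g_0}{\det g}+O(1)\leq n\log S+C.
\end{equation}
View $g$ as a K\"ahler metric on the tube over the interior of $K$. Its Ricci tensor is $\partial_0g-D^2\vartheta$, and $D^2\vartheta\leq Cg_0\leq CSg$. When we add $\partial_0\log\tr_g\gamma$ to the Chern--Lu inequality, the terms in $\partial_0g$ cancel.

We apply this to $\gamma=D^2F_*$ and to $\gamma=d\ell_i^2$. The former has bounded curvature over $\Kb$ and satisfies $\partial_0\gamma\geq-C\gamma$, because $\partial_0F_*$ is smooth on $\mc X$. The latter is flat and constant. Put $S_*=\tr_gD^2F_*$ and $S_i=|d\ell_i|_g^2/\ell_i$. As $L\log\ell_i=(1-S_i)/\ell_i$, we obtain
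\begin{equation}\label{CL}
L\log S_*\geq-C(1+S),\qquad L\log S_i\geq\frac{S_i-1}{\ell_i}-CS.
\end{equation}
By continuity, these hold on $\Kb$ where $S_*>0$ and where $0<\ell_i<\infty$, respectively.

Let $B$ be large. At a maximum of $S_*e^{-Bu}$, (\ref{Lu}) and~(\ref{CL}) give $S\leq C+C\log S$, so $S$ is bounded there. Since $S_*\leq S$, Step 1 shows that $S_*\leq C$ everywhere. In particular, $|d\ell_i|_g\leq C$ on $\{\ell_i\leq2\}$.

Next maximise $S_ie^{-Bu}$ over $\{\ell_i\leq1\}$, where $S_i\leq S$. We have $S_i=1$ for $\ell_i=0$ and $S_i\leq C$ for $\ell_i=1$. At any other maximum, either $S_i\leq1$, or~(\ref{CL}) gives $L\log S_i\geq-CS$ and the preceding argument applies. Therefore $S=S_*+\sum h''(\ell_i)|d\ell_i|_g^2\leq C$. It follows that $L$, applied to any fixed smooth function on $\Kb$, is bounded independently of $\tau$.

\medskip\noindent{\em Step 3: $|\partial_0u|\leq C$ and $C^{-1}g_0\leq g\leq Cg_0$.}
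We have
$$
L\sqrt{\ell_i}=\frac{2-S_i}{4\sqrt{\ell_i}}.
$$
For large $B$, the function $\log S_i-B\sqrt{\ell_i}$ is non--positive where $\ell_i$ is 0 or 1. At a positive maximum in between we would have $S_i-1>B\sqrt{\ell_i}$. By~(\ref{CL}), $L$ of this function would then be at least $3B/(4\sqrt{\ell_i})-C>0$, which is impossible. Thus
\begin{equation}\label{sharp}
S_i\leq1+C\sqrt{\ell_i}\qquad\mbox{on }\{\ell_i\leq1\}.
\end{equation}
For small $\ell_i$ this gives $L\log\ell_i\geq-C/\sqrt{\ell_i}$ and $L\sqrt{\ell_i}\geq1/(8\sqrt{\ell_i})$.

Let $r$ be smooth on $(0,\infty)$, equal to $\sqrt\ell$ for $\ell\leq1$ and constant for $\ell\geq2$. Then $L\big(h'(\ell_i)+Br(\ell_i)\big)\geq-C$ for a new large constant $B$. Now $-\partial_0u=\partial_0F_*+\sum h'(\ell_i)-\partial_0F$, and differentiating the equation gives $L\partial_0F=\partial_0\vartheta-1$. With~(\ref{Lu}) we obtain
$$
L\big(-\partial_0u-u+B\textstyle\sum r(\ell_i)\big)\geq-\partial_0u-C
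$$
wherever all $\ell_i>0$. The function in brackets cannot attain its maximum on a facet $\ell_i=0$, as $\sqrt{\ell_i}$ has infinite slope there. So $-\partial_0u\leq C$ at the maximum, and hence everywhere. By~(\ref{Lu}), $\det g\leq C\det g_0$, and the claim follows from Step 2.

\medskip\noindent{\em Step 4: higher derivatives.}
We work in a fixed coordinate box about $o$, shrunk as needed, and write $f_a=\partial f/\partial s_a$ for the function $f$ in~(\ref{local}). So far, $f$, $\partial_0f$, $A$ and $A^{-1}$ are bounded.

For $a\notin\I$ we have $A_{aa}=(s_af_a)_a$. This bounds $f_a$, by integration from $s_a=0$ if $a\in\J$ and by interpolation otherwise. For $i\in\I$, (\ref{sharp}) gives
$$
1+s_if_{ii}=A_{ii}\geq1/S_i\geq1-C\sqrt{s_i}.
$$
So $f+Cs_i^{3/2}$ is bounded and convex in $s_i$, and $f_i$ is bounded above. Since $\partial_0f=\sum_\I f_i+O(1)$, each $f_i$ is bounded below as well.

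We now make a partial Legendre transform. For $i\in\I$, replace the coordinate $z_i$ by $w_i=z_ie^{(1+f_i)/2}$, so that $\log|w_i|^2=\partial F/\partial\xi_i$. Put
$$
U=F-\sum_\J d_j\xi_j-\sum_\I\xi_i\frac{\partial F}{\partial\xi_i}=f-\sum_\I s_i(1+f_i).
$$
The coordinate change preserves the angles, and $\partial|w_i|/\partial|z_a|=e^{(1+f_i)/2}A_{ia}$. Its differential and the inverse are therefore bounded. It is injective off the coordinate hyperplanes by convexity, and hence everywhere, being a local diffeomorphism. So its image contains a ball of fixed radius about any point over $o$.

Up to phases and the bounded factors $e^{-(1+f_i)/2}$, the block $-U_{w\bar w}$ is $A_{\I\I}^{-1}$, the block $U_{z\bar z}$ is the Schur complement of $A_{\I\I}$ in $A$, and the mixed block is $A_{\I\I}^{-1}$ times the mixed block of $A$. The first derivatives of $U$ with respect to $|w_i|^2$ and $|z_a|^2$ are $-e^{-1-f_i}$ and $f_a$, which are bounded. By torus invariance, the full real Hessian of $U$ is then bounded. The equation becomes
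$$
\mc T(U)=\vartheta-x_0+\sum_{a\notin\I}\Big(\xi_a-(\partial_0\xi_a)\frac{\partial U}{\partial\xi_a}\Big)+const.
$$
Here $x_0-\sum_{a\notin\I}\xi_a$ is smooth in $s$, while $s_i=-{\rm Re}\,(w_iU_{w_i})$ and $\partial U/\partial\xi_a=-{\rm Re}\,(z_aU_{z_a})$. The right--hand side is thus a smooth function of $(z,w,DU)$ with uniform bounds.

We claim that $|D^3U|$ times the distance to the boundary of the ball is uniformly bounded. If not, rescale about the points where this product is largest, so that $|D^3U|=1$ at the centre and $|D^3U|\leq2$ on balls exhausting $\C^n$. Subtract affine functions. By the Schauder estimates, a subsequence converges in $C^3_{loc}$ to an entire solution of $\mc T(U)=const$ with the same Hessian bounds and $D^3U\neq0$. This contradicts the result of Streets and Warren.

The Schauder estimates now bound all derivatives of $U$. With $\mu_i=-\partial U/\partial|w_i|^2$, the inverse transform is $z_i=w_i\sqrt{\mu_i}$ and $f=U-\sum s_i\log\mu_i$. So all derivatives of $u$ are bounded, and the set of solvable $\tau$ is closed.

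\medskip\noindent{\em Step 5: openness.}
Up to phases, adding $u$ to $F_0$ changes $A$ by $(u_{z_a\bar z_b})$ minus the diagonal matrix with entries $u_i$, $i\in\I$. Moreover,
$$
u_i=\int_0^1u_{z_i\bar z_i}(\ldots,\sqrt t\,z_i,\ldots)\,dt.
$$
Hence $u\mapsto\mc M(F_0+u)$ is a smooth map from an open set of invariant functions in $C^{6,\alpha}(\mc Z)$ to those in $C^{4,\alpha}(\mc Z)$. Lemma~\ref{linear} and the implicit function theorem give solutions for nearby $\tau$. These are smooth, by elliptic regularity for $U$ and the inverse transform.
\end{prf}

\section{Toric generalised $G_2$--manifolds}

Let $n=2$ or $3$, and let $F$ be the solution given by Theorem~\ref{MA}.

\subsection{The local construction}

Give $W=\R^4\times\R^4$ the split inner product with $\langle(\xi,\eta),(\xi,\eta)\rangle=-\xi\cdot\eta$. Let $\epsilon_0,\ldots,\epsilon_3$ be the standard basis of $\R^4$, of which the first $n$ vectors span $\R^n$. The map
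$$
\pi:W\to\mf t=\R^4,\qquad(t_1,t_2,t_3,t_4)=(\xi_0+\xi_3,\ \eta_0-\eta_3,\ \xi_1+\eta_2,\ \xi_2-\eta_1)
$$
has a maximally isotropic kernel. We regard the graph of the transport map as a spacelike submanifold, as in~\cite{KMW}, and put
$$
Z^\pm=(x,\mp\nabla F),\qquad e_k^\pm=(\epsilon_k,\mp\epsilon_k)\quad(n\leq k\leq3).
$$
Let $V_\pm$ be spanned by the image of $dZ^\pm$ and the $e_k^\pm$. These subspaces are orthogonal. The form $\pm\langle\cdot\,,\cdot\rangle$ is positive definite on $V_\pm$ and pulls back to $D^2F$ under $Z^\pm$. So every $U\in\mf t$ has unique lifts $U^\pm\in V_\pm$.

Choose a constant right inverse $\sigma$ of $\pi$ with isotropic image, and define
$$
E(U,V)=2\langle U^+,\sigma V\rangle=-2\langle V^-,\sigma U\rangle.
$$
The symmetric part of $E$ is $G(U,V)=\pm\langle U^\pm,V^\pm\rangle$. Its skew part $b$ changes only by a constant if we change $\sigma$. On the product of the interior of $K$ with $\mf t$ we set
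$$
g=D^2F+G,\qquad T=db.
$$
For horizontal $X$ let $I^\pm X=\pi(\partial_XZ^\pm)$. This defines an orthogonal complex structure on the complement of the orthonormal fields $\pi e_k^\pm$. With an oriented orthonormal frame $X_a$ of $K$, put
$$
\Omega^\pm=e^{-i(t_1\pm t_2)/2}\bigwedge_{a=1}^n\big(X_a^\flat+i(I^\pm X_a)^\flat\big).
$$

\begin{prp}\label{parallel}
The tensors $\pi e_k^\pm$, $I^\pm$ and $\Omega^\pm$ are $\nabla^\pm$--parallel.
\end{prp}

\begin{prf}
Let $X,Y$ be horizontal and $U,V$ vertical invariant vector fields. Then $\nabla^+_XY$ is the Levi--Civita derivative on $K$, the fields $\nabla^+_XU$ and $\nabla^+_UX$ are vertical, and $\nabla^+_UV$ is horizontal. For constant $U,V$, the Koszul formula gives $g(\nabla^+_XU,V)=\frac12\partial_XE(U,V)=g(\nabla^+_VX,U)$. In this case $\partial_XU^+$ lies in the isotropic space $\ker\pi$, so
$$
g(\nabla^+_XU,V)=\langle\partial_XU^+,V^+\rangle,\qquad g(\nabla^+_UX,V)=\langle\partial_XV^+,U^-\rangle.
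$$
By the Leibniz rule, these formulae remain true if $U$ and $V$ depend on $x$.

The first formula and the Gauss formula show that our tensors are parallel in horizontal directions. The second gives $\nabla_U^+\pi e_k^+=0$, as well as $\nabla^+_UX=I^+\II_UX$ and $\nabla^+_UI^+X=-\II_UX$. Here $\II_U$ is the symmetric endomorphism defined by
\begin{equation}\label{second}
g(\II_UX,Y)=\langle\partial_X\partial_YZ^+,U^-\rangle=\tfrac12D^3F(X,Y,\xi),
\end{equation}
where $U^-\equiv\partial_\xi Z^-$ modulo the $e_k^-$. Hence $I^+$ is parallel. Since $\mc M(F)$ is constant,
$$
\tr\II_U=\tfrac12\partial_\xi\log\det D^2F=-\tfrac12(\xi_0+\partial_\xi\partial_0F)=-\tfrac12(t_1+t_2)(U).
$$
On the wedge product in $\Omega^+$, the derivative $\nabla_U^+$ acts as $-i\tr\II_U$, and this is cancelled by the derivative of the phase.

Reversing the sign of the inner product exchanges $V_+$ and $V_-$ and replaces $b$ by $-b$. So the same computation applies to $\nabla^-$. Now $U^+\equiv\partial_\xi Z^+$ modulo the $e_k^+$, and $\xi_0+\partial_\xi\partial_0F=(t_1-t_2)(U)$.
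\end{prf}

\subsection{Smoothness and topology}

\begin{definition}
For $n=3$, the triangulations are {\em unimodular} if, for some $\delta>0$, the vertices of each lie in a translate of $\delta\Z^2$ and all triangles have area $\delta^2/2$. For $n=2$, they are unimodular if each of the two intervals is divided into equal parts.
\end{definition}

Assume this from now on. To the facets of $\Kb$ we attach the vectors $\nu_i=(0,p_i)$ and $\nu_j=(q_j,0)$ of $W$ and their images
$$
u_i=\pi\nu_i=(0,1,p_{i,2},-p_{i,1}),\qquad u_j=\pi\nu_j=(1,0,q_{j,1},q_{j,2}).
$$
The $u_a$ generate a lattice $\Gamma\subset\mf t$. A basis consists of any one $u_i$, any one $u_j$ and a basis of $\Gamma_0=\Gamma\cap\{t_1=t_2=0\}$. By unimodularity, the difference of the $u_a$ along an edge is primitive in $\Gamma_0$, and the edges of a triangle generate $\Gamma_0$. Since $|\I|+|\J|\leq n$, the vectors $u_a$ with $a\in\I\cup\J$ are always part of a basis of $\Gamma$.

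Let $\T=\mf t/4\pi\Gamma$. The kernel of the surjection $T^N\to\T$ defined by the $u_a$ then acts freely on $\mc Z$. The quotient $M$ is a closed $\T$--manifold of dimension $n+4$ with orbit space $\Kb$. The tensors constructed above descend to its free part.

\begin{prp}\label{smooth}
The manifold $M$ is simply connected and $H_2(M,\Z)=\Z^{N-4}$. The tensors $g$ and $T$ extend to a smooth metric and a closed, non--zero 3--form on $M$. The holonomy groups of $\nabla^\pm$ are contained in $SU(n)$.
\end{prp}

\begin{prf}
Removing the strata of codimension at least 4 does not affect $\pi_1$ or $H_2$. What remains has the homotopy type of $\T$ with $N$ copies of $D^2\times T^3$ attached, which kill the circles $u_a$. So $\pi_1(M)=0$, and
$$
H_2(\T)\to H_2(M)\to\Z^N\to\Gamma\to0
$$
is exact. The first map vanishes, because $H_2(\T)$ is generated by the classes $u_a\wedge u_b$, which bound.

Fix $o\in\Kb$. By~(\ref{local}), $Z^++\sum_{\I\cup\J}\nu_a\log s_a$ is smooth near $o$. Hence the vectors $Y_a=-s_a\partial Z^+/\partial s_a$ are smooth, $Y_a=\nu_a$ where $s_a=0$, and
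\begin{equation}\label{gram}
\langle Y_a,Y_b\rangle=\alpha_as_a\delta_{ab}+s_as_b\beta_{ab}.
\end{equation}
With the $e_k^+$, they frame a smooth extension of $V_+$. At $o$ this space is positive semi--definite, with radical spanned by the $\nu_a$, $a\in\I\cup\J$. Its intersection with $\ker\pi$ consists of null vectors and so lies in the radical, on which $\pi$ is injective. Thus $\pi:V_+\to\mf t$ remains an isomorphism, and $E$ is smooth near $o$.

By~(\ref{perp}), these $\nu_a$ span an isotropic space, so we may choose $\sigma$ with $\sigma u_a=\nu_a$. Where $s_a=0$, the vector $\nu_a$ lies in $V_+$ and is orthogonal to it. Therefore $E(u_a,\cdot)$ and $E(\cdot\,,u_a)$ are divisible by $s_a$. As $\pi Y_a=u_a+O(s_a)$, (\ref{gram}) gives $E(u_a,u_a)=\alpha_as_a+O(s_a^2)$.

Complete the $u_a$ to a basis of $\Gamma$, and let $\theta_a$ be the corresponding angles of period $2\pi$. Then
$$
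g=\sum_{a\in\I\cup\J}\alpha_a\Big(\frac{ds_a^2}{s_a}+4s_ad\theta_a^2\Big)+g'.
$$
Both $g'$ and $b$ are smooth combinations of the forms $ds_a$, $s_ad\theta_a$ ($a\in\I\cup\J$) and of the differentials of the other coordinates. In terms of $z_a=\sqrt{s_a}e^{i\theta_a}$ these forms are smooth, and the bracket is $4|dz_a|^2$. Over $o$, the tensor $g'$ is positive definite in the other coordinates. So $g$ is a smooth metric and $T=db$ is smooth.

A parallel tensor on the complement of finitely many submanifolds of codimension 2 extends smoothly. Indeed, on a small ball with generic centre it agrees with its radial parallel transport along a dense set of rays. Proposition~\ref{parallel} therefore reduces the holonomy. If $T$ vanished, $g$ would be Ricci--flat and all Killing fields would be parallel, whereas the $u_a$ have zeros.
\end{prf}

\subsection{The main result}

\begin{thm}\label{seven}
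Let $n=3$. Suppose that the triangulations are regular and unimodular, and that the one of $Q$ has an interior vertex. Then $(g,T)$ underlies a weakly integrable generalised $G_2$--structure of even type on the closed simply connected manifold $M^7$. Both $\nabla^+$ and $\nabla^-$ have holonomy $SU(3)$, and $g$ is irreducible.
\end{thm}

\begin{prf}
We use two observations. First, the $q_j$ do not lie in the union of two complementary proper subspaces. Otherwise all vertices but one would be collinear, and none would be interior. Secondly, let $m\in M$ lie over a corner with $|\J|=3$. Its isotropy group acts on $T_mM$ as a maximal torus of $U(3)\subset SO(7)$. The subtorus $t_1=t_2=0$ is contained in it and acts as a maximal torus of $SU(3)$.

Suppose that the holonomy of $\nabla^\pm$ acts reducibly on $\C^3$. The parallel complex endomorphisms then form a finite--dimensional $C^*$--algebra other than $\C$. The torus $\T$ acts on it by inner automorphisms, and so fixes a non--trivial orthogonal projection $\Pi$. Over the interior of $K$ we regard $\Pi$ as an endomorphism of $TK\otimes\C$. It is parallel for the Levi--Civita connection of $D^2F$ and commutes with all $\II_U$. By~(\ref{second}), this connection is $\partial_\xi+\II_U$, so $\Pi$ is a constant matrix.

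Now $\Pi(D^2F)^{-1}$ is Hermitian, and $s_j(D^2F)^{-1}$ tends to a positive multiple of $q_j\otimes q_j$ at the open facet $s_j=0$. Hence every $q_j$ is an eigenvector of $\Pi$, contrary to the first observation. So the holonomy is irreducible, and thus equal to $SO(3)$ or $SU(3)$. It is normalised by the isotropy group of $m$, which excludes $SO(3)$.

It follows that $M$ is spin and $\dim\mc P_\pm=2$. As $\Omega^\pm$ is the square of a parallel pure spinor, $\mf t$ acts on $\mc P_\pm$ by rotations with weight $(t_1\pm t_2)/4$. The symmetric endomorphism of Theorem~\ref{spectral} commutes with these, so it is a scalar. Hence all pairs of unit spinors in $\mc P_+\times\mc P_-$ define weakly integrable structures, all of the same type. A maximal torus of $SU(3)$ fixes exactly a plane in the spin representation $\R^8=\R^2\oplus\C^3$. So $\mc P_+$ and $\mc P_-$ take the same values at $m$, and the type is even by~(\ref{orth}).

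Finally, consider a Killing field which commutes with $\T$. Its 1--jet at $m$ is fixed by the isotropy group and hence is that of an element of $\mf t$. So $\T$ is a maximal torus of the isometry group. If $M=M_1\times M_2$ isometrically, then $\mf t=\mf t_1\oplus\mf t_2$ accordingly, and each isotropy direction $u_a$ lies in one summand. By the first observation, all $u_j$ lie in the same one, say $\mf t_1$, so $\dim\mf t_2\leq1$. The $u_i$ are pairwise independent, so one of them also lies in $\mf t_1$, and $\mf t_1=\mf t$. The isotropy group of $m$ then fixes the tangent space of $M_2$ as well as the direction of the orbit. Hence $M_2$ is a point, and $g$ is irreducible by de Rham's theorem.
\end{prf}

\begin{ex}
For $k\geq1$, let $Q_k$ be the triangle with vertices $(k,0)$, $(0,1)$ and $(-1,-1)$. It contains $k+3$ lattice points, of which $k$ are interior. Its dual
$$
\{p\:|\:1+kp_1\geq0,\ 1+p_2\geq0,\ 1-p_1-p_2\geq0\}
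$$
is a translate of $2+1/k$ times the standard triangle. Put $\delta^2=2+1/k$ and $Q=\{1\}\times\delta Q_k$. Then $P$ is a translate of $\delta$ times the standard triangle, and we leave it undivided. A generic small perturbation of the heights $|q|^2$ gives a regular triangulation of $Q_k$ which uses all lattice points. It is unimodular by Pick's formula. Here $N=k+6$, so $b_2(M)=k+2$.
\end{ex}

\begin{cor}\label{betti}
Every integer $b_2\geq3$ is the second Betti number of a closed simply connected 7--manifold with a weakly integrable generalised $G_2$--structure of even type, for which $g$ is irreducible and $\nabla^\pm$ have holonomy $SU(3)$.
\end{cor}

The case $n=2$ provides both parities.

\begin{thm}\label{six}
Every integer $b_2\geq0$ is the second Betti number of a closed simply connected $M^6$ such that $M^6\times S^1$ carries weakly integrable structures of both even and odd type.
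\end{thm}

\begin{prf}
Take $P=Q=\{1\}\times[-1,1]$. Leave $P$ undivided and cut $Q$ into $b_2+1$ equal parts, so that $N=b_2+4$. By Proposition~\ref{smooth}, the Riemannian product $M^6\times S^1$ has $\mc P_\pm\neq0$ and $T\neq0$, so Theorem~\ref{spectral} applies. The dilaton is $S^1$--invariant by uniqueness. Clifford multiplication by the unit vector along $S^1$ therefore preserves $\mc P_-$ and anticommutes with $d\phi-\frac12T$. Hence both signs of $\lambda_-$ occur.
\end{prf}

\begin{rmk}
The fields $\partial_{x_a}-i\pi(\partial_{x_a}Z^\pm)$ and $\pi e_2^\pm-i\pi e_3^\pm$ commute, so they define integrable complex structures on $M^6$. These manifolds are thus generalised K\"ahler and Bismut--Hermitian--Einstein. Such threefolds are the subject of~\cite{Br}, and we claim no priority for the six--dimensional metrics.
\end{rmk}

\section{A simply connected structure of odd type}

\subsection{Reduction to a scalar equation}

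Let $E$ be an elliptic curve, and let $\Sigma$ be the minimal resolution of the four nodes of $(E\times\C)/\pm1$. This surface is simply connected and has $b_2=5$. We use coordinates $(v,z)$ and $(v',w)$ on two copies of $\Sigma$, with the nowhere vanishing holomorphic forms $\Omega_1=dv\wedge dz$ and $\Omega_2=dv'\wedge dw$. Let
$$
\mc N=(\Sigma\times\Sigma)\setminus\{z=w=0\}.
$$
The set removed has real codimension 4, so $\mc N$ is simply connected with $b_2=10$. The map $\gamma:(z,w)\mapsto(2z,2w)$ generates a free and proper action of $\Z$ with compact quotient.

Write $d=d_1+d_2$ according to the two factors. By a {\em split pair} we mean $\gamma$--invariant positive $(1,1)$--forms $\omega_1$ and $\omega_2$ along the first and second factor such that, locally on a dense open set,
\begin{equation}\label{potential}
\omega_1=i\partial_1\bar\partial_1\Phi,\qquad\omega_2=-i\partial_2\bar\partial_2\Phi
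\end{equation}
for a real function $\Phi$. They define a metric $g$ on $\mc N$. Put $V_k=\omega_k^2/(\Omega_k\wedge\bar\Omega_k)$. The ansatz~(\ref{potential}) is that of~\cite{GHR}, and the equation in the next proposition goes back to~\cite{Bu}.

\begin{prp}\label{split}
If $V_1/V_2$ is constant, then $(\mc N,g)$ is a Riemannian product $\R\times M^7$, where $M$ is closed and carries a weakly integrable structure of odd type.
\end{prp}

\begin{prf}
The metric is Hermitian for both complex structures $I^\pm=(I_1,\pm I_2)$, with fundamental forms $\omega_1\pm\omega_2$. By~(\ref{potential}), $d^c_{I^\pm}(\omega_1\pm\omega_2)=\pm(d_2^c\omega_1+d_1^c\omega_2)$, and this form is closed. So the two Bismut connections are $\nabla^\pm$ for a closed 3--form $T$.

The holomorphic volume forms $\Omega_1\wedge\Omega_2$ and $\Omega_1\wedge\bar\Omega_2$ have norm proportional to $e^{-2\phi}:=V_1^{-1}$. The form $e^{-2\phi}(\omega_1\pm\omega_2)^3$ is a constant combination of $\Omega_1\wedge\bar\Omega_1\wedge\omega_2$ and $\omega_1\wedge\Omega_2\wedge\bar\Omega_2$, and so it is closed. These are Strominger's conditions~\cite{St},~\cite{GMW}. They say that the unit pure spinors of the two $SU(4)$--structures solve~(\ref{killing}) and~(\ref{dilatino}) on $\mc N$ with $\lambda_\pm=0$. Their real parts give real solutions $\Psi_\pm$. These have the same chirality, since $I^+$ and $I^-$ induce the same orientation. By~\cite[Section 5]{W}, such solutions with $dT=0$ satisfy
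\begin{equation}\label{ricci}
(\ric+2\nabla d\phi)(X,Y)=\tfrac14\sum_{a,b}T(X,e_a,e_b)T(Y,e_a,e_b).
\end{equation}

We have $\gamma^*\phi=\phi-\log2$, so the operator $L=\tr\nabla d-2\langle d\phi,d\,\cdot\,\rangle$ descends to $\mc N/\gamma$. By Lemma~\ref{linear} we can add a $\gamma$--invariant function to $\log(|z|^4+|w|^4)$ to obtain a proper function $r$ for which $Lr$ is constant. Bochner's formula reads
$$
\tfrac12L|dr|^2=|\nabla dr|^2+(\ric+2\nabla d\phi)(\nabla r,\nabla r).
$$
By~(\ref{ricci}) and the maximum principle on $\mc N/\gamma$, the form $dr$ is parallel and $\nabla r\llcorner T=0$. Scale $r$ so that $|dr|=1$. Then $\mc N=\R\times M$ with $M$ a compact level set, and $T$ is pulled back from $M$. Moreover, (\ref{ricci}) gives $\nabla d\phi(\partial_r,\cdot)=0$, so $\phi=\lambda r+\phi_M$. As $\phi$ is unbounded, $\lambda\neq0$.

The half--spin bundle containing $\Psi_\pm$ restricts to the spin bundle of $M$, on which $X$ acts as $X\cdot\partial_r$. Equation~(\ref{killing}) restricts to $M$. Multiplying the dilatino equation by $-\partial_r$ turns it into $(d\phi_M\pm\frac12T+\lambda)\cdot\Psi_\pm=0$ on $M$. This is the odd case of Theorem~\ref{witt}.
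\end{prf}

\subsection{Gluing}

\begin{thm}\label{kummer}
There is a closed simply connected 7--manifold with $b_2=10$ which carries a weakly integrable generalised $G_2$--structure of odd type.
\end{thm}

\begin{prf}
We solve the equation of Proposition~\ref{split}, following the usual scheme for Kummer surfaces (see~\cite{Do}). Before resolving, the pair
$$
\omega_1=i\,dv\wedge d\bar v+\frac{i\,dz\wedge d\bar z}{|z|^2+|w|^2},\qquad\omega_2=i\,dv'\wedge d\bar v'+\frac{i\,dw\wedge d\bar w}{|z|^2+|w|^2}
$$
has $V_1=V_2$. It describes an orbifold quotient of $\R\times S^3\times T^4$. Since $z=w=0$ has been removed, the singular set has eight disjoint components. We treat the one with $v=z=0$. The others are obtained by translating $v$, and by exchanging the factors together with the sign of $\Phi$.

Put $\rho^2=|v|^2+|z/w|^2$. Near $\rho=0$ a potential is
$$
\Phi_0=\rho^2+R-|v'|^2-\tfrac12(\log|w|^2)^2,\qquad R=-\sum_{k\geq2}\frac{(-|z/w|^2)^k}{k^2}.
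$$
Let $\kappa=(\rho^4+\varepsilon^4)^{1/4}$, and let $f_\varepsilon=\kappa^2+\varepsilon^2\log\big(\rho^2/(\kappa^2+\varepsilon^2)\big)$ be the Eguchi--Hanson potential. Fix a small $\rho_0$ and a cut--off function $\chi$ which is 1 on $[0,1]$ and 0 on $[2,\infty)$. For $\varepsilon\ll\rho_0$ we replace $\Phi_0$ by
$$
\Phi_\varepsilon=\Phi_0+\chi(\rho/\rho_0)(f_\varepsilon-\rho^2)-\chi(\rho/\varepsilon)R.
$$
For $\rho\leq\varepsilon$, the new $\omega_1$ is the Eguchi--Hanson form in the variables $(v,z/w)$. The new $\omega_2$ is also smooth on the resolution, because $\rho^4$ and $\partial_2\log\rho^2=-\rho^{-2}|z/w|^2dw/w$ are.

On $\rho\leq\rho_0$, the form $\omega_1$ differs from the Eguchi--Hanson form, and $\omega_2$ from $i\,dv'\wedge d\bar v'+i|w|^{-2}dw\wedge d\bar w$, by $O(\kappa^2)$. Here and below, each derivative costs one power of $\kappa$. So we have a split pair on $\mc N$. Extend $\kappa$ to $\mc N/\gamma$ so that it is comparable to 1 outside the eight regions $\rho\leq\rho_0$. We claim that
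\begin{equation}\label{error}
h_\varepsilon:=\log(V_1/V_2)=O(\varepsilon^4\kappa^{-2}).
\end{equation}
For $\rho\leq2\varepsilon$ this holds because the two model forms have $V_1=V_2$. For $\rho\geq2\varepsilon$ we compare with the orbifold solution. As $f_\varepsilon-\rho^2=O(\varepsilon^4\rho^{-2})$, the form $\omega_2$ has changed by $O(\varepsilon^4\rho^{-2})$, and $\omega_1$ by some $\eta=O(\varepsilon^4\rho^{-4})$. This suffices for $\rho\geq\rho_0$. For $\rho\leq\rho_0$, the potentials $f_\varepsilon$ and $\rho^2$ give the same volume form. So $\omega_1^2$ has changed only by $2\eta\wedge i\partial_1\bar\partial_1R=O(\varepsilon^4\rho^{-2})$, which proves~(\ref{error}).

On adding a function $u$ on $\mc N/\gamma$ to the potential, the equation $V_1/V_2=e^c$ becomes
$$
L_\varepsilon u-c=-h_\varepsilon-\mc Q(u),\qquad L_\varepsilon=\tr_{\omega_1}i\partial_1\bar\partial_1+\tr_{\omega_2}i\partial_2\bar\partial_2,
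$$
where $\mc Q$ is at least quadratic in the Hessian of $u$. Let $\|u\|_{k,\delta}$ be the supremum over all points $p$ of $\kappa(p)^{-\delta}$ times the $C^{k,\alpha}$--norm of $u$ on a ball of small fixed radius about $p$ in the metric $\kappa(p)^{-2}g$. These balls have uniformly bounded geometry. Normalise $u$ to vanish at a fixed point outside the regions $\rho\leq2\rho_0$. We claim that, uniformly for small $\varepsilon$,
\begin{equation}\label{inverse}
\|u\|_{2,-1}+|c|\leq C\|L_\varepsilon u-c\|_{0,-3}.
\end{equation}

On functions of $t=\kappa^2$, the complex Laplacian of the Eguchi--Hanson metric is $t^{-1}\partial_t(t^2-\varepsilon^4)\partial_t$. It sends $\kappa^{-1}$ to $-\frac14\kappa^{-3}-\frac34\varepsilon^4\kappa^{-7}$. So $L_\varepsilon\kappa^{-1}\leq-\frac18\kappa^{-3}$ on $\rho\leq\rho_0$, provided $\rho_0$ was chosen small enough. The maximum principle and the Schauder estimates give
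$$
\|u\|_{2,-1}\leq C\Big(\|L_\varepsilon u-c\|_{0,-3}+|c|+\sup_{\rho\geq\rho_0}|u|\Big).
$$
If~(\ref{inverse}) failed as $\varepsilon\to0$, we would therefore obtain a non--zero limit $(u,c)$ on the regular part of the orbifold, with $L_0u=c$ and $|u|\leq C\rho^{-1}$. The singular set has codimension 4, so a cut--off argument shows that $u$ is a weak solution on the closed manifold $E\times E\times(\C^2\setminus0)/\gamma$. It is then smooth, and Lemma~\ref{linear} gives $c=0$ and $u=0$. This contradiction proves~(\ref{inverse}).

By Lemma~\ref{linear} and~(\ref{inverse}), the linear part has a uniformly bounded inverse. By~(\ref{error}), $\|h_\varepsilon\|_{0,-3}\leq C\varepsilon^4$. Since $\kappa\geq\varepsilon$, we have
$$
\|\mc Q(u)-\mc Q(u')\|_{0,-3}\leq C\varepsilon^{-3}\big(\|u\|_{2,-1}+\|u'\|_{2,-1}\big)\|u-u'\|_{2,-1}
$$
on the ball of radius $\varepsilon^{7/2}$. For small $\varepsilon$, the contraction principle gives a solution in this ball. Its Hessian is $O(\varepsilon^{1/2})$, so the forms remain positive, and it is smooth by elliptic regularity. Proposition~\ref{split} now provides $M$, which is homotopy equivalent to $\mc N$.
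\end{prf}

\end{document}
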